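\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\begin{document}

\title[Amplification in a Roy model]{A short proof of amplification \\ in the Roy model with composition preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dong, Henry and Sidorov showed that when workers care about the group composition of their sector, there is an equilibrium with more occupational segregation than comparative advantage alone would produce. Under a mild regularity condition, there is a stable one. We give a short proof of their theorem, including its uniqueness statement. We consider the compositions at which both groups strictly gain from further segregation. The upper left corner of this open set is the required equilibrium, and its stability comes from the same inequalities as its existence. The argument uses neither connectedness nor a fixed point theorem. Uniqueness under weak composition preferences follows from the contraction principle.
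\end{abstract}

\maketitle

\section*{introduction}

Two classical explanations of occupational segregation are sorting on comparative advantage, as in \citet{Roy}, and a preference for being among members of one's own group, as in \citet{Schelling}. \citet{CDHS}, hereafter CDHS, combine them in a model with two groups and two sectors. Their main general result is that the second force amplifies the first. There is always an equilibrium in which each group is more concentrated in the sector of its relative advantage than it would be on the basis of earnings alone. Under a regularity condition, there is a stable equilibrium of this kind. When composition preferences are weak, there is only one equilibrium away from the boundary, and it is both amplified and stable.

The proof in CDHS, which is the only one we know of, starts from the closed set of compositions at which both groups weakly gain from further segregation. It selects the connected component that contains the earnings-only composition. Separation arguments then show that this component contains its upper left corner, and determine the incentives on each side of that corner. Uniqueness is obtained from the implicit function theorem and a comparison of the slopes of two curves.

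We keep their idea of looking at an upper left corner, but we define the set by \emph{strict} inequalities and we take all of it. The corner is then an infimum and a supremum of coordinates. It need not belong to the set, and there is no component to select. Equilibrium, amplification and stability all follow from one fact with a proof of a few lines. For uniqueness, we write the equilibrium conditions with distribution functions in place of quantile functions, which turns them into a fixed point problem for a contraction.

The ingredients have well known antecedents. The construction of an extreme solution as the supremum of a set defined by inequalities is that of \citet{Tarski}, and is used for equilibrium analysis in \citet{MR94}. After one coordinate is reversed, the model has strategic complementarities, as in \citet{Topkis}, \citet{Vives} and \citet{MR90}. The principle that strict subsolutions and supersolutions enclose a stable state comes from the theory of order preserving dynamical systems (see \citet{Matano} and \citet{DH}). Uniqueness under weak interactions is a standard theme in models of social interactions (see \citet{BD} and \citet{HS}). We use none of these results, and no lemma of CDHS. Beyond elementary calculus, we need only Banach's contraction principle, and only for uniqueness.

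\section{Roy model with composition preferences}

The model and the definitions in this section and the next are those of CDHS.\footnote{Numbered references to CDHS are to the arXiv version.}

\subsection{Primitives}

Groups~$w$ and~$m$ have masses~$\mu_w,\mu_m>0$. We write~$t$ for either group and~$t'$ for the other. Each individual works in sector~1 or sector~2. In group~$t$, the income~$\Delta_t$ gained by choosing sector~1 over sector~2 has cumulative distribution function~$F_t$. A member of group~$t$ also bears a cost~$h_t(s)$ if their own group makes up a share~$s$ of the sector they choose.

\begin{assumption}\label{ass:reg}
For each~$t$, the function~$h_t$ is strictly decreasing and continuously differentiable on~$(0,1]$. The function~$F_t$ is continuously differentiable, it has a continuous inverse on~$(0,1)$, and~$r_t^e:=1-F_t(0)$ lies in~$(0,1)$.
\end{assumption}

A \emph{composition} is a pair~$(r_w,r_m)\in[0,1]^2$, where~$r_t$ is the fraction of group~$t$ in sector~1. The \emph{earnings-only composition}~$(r_w^e,r_m^e)$ is the outcome when only income matters.

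Suppose a fraction~$u\in(0,1)$ of group~$t$ and a fraction~$v\in[0,1]$ of group~$t'$ are in sector~1. The marginal member of group~$t$ has income advantage~$Q_t(u):=F_t^{-1}(1-u)$ in that sector. With~$z_t:=\mu_{t'}/\mu_t$, the extra composition cost of that sector is
\begin{equation}\label{eq:g}
g_t(u,v):=h_t\left(\frac{u}{u+z_tv}\right)-h_t\left(\frac{1-u}{1-u+z_t(1-v)}\right).
\end{equation}
The net gain from sector~1 at the margin is therefore
\[
V_t(u,v):=Q_t(u)-g_t(u,v).
\]
Both~$Q_t$ and~$g_t(\cdot,v)$ are monotone, and we define their values at~$u=0$ and~$u=1$ as limits. These limits may be infinite, so that unbounded incomes and the specification~$h_t(s)=c_t/s$ of CDHS are covered.

\subsection{Equilibrium and stability}

\begin{definition}[Equilibrium]\label{def:eq}
A composition~$(r_w,r_m)$ is an equilibrium if, for each~$t$,
\[
\begin{array}{ll}
Q_t(r_t)=g_t(r_t,r_{t'}) & \mbox{when } 0<r_t<1,\\[2pt]
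Q_t(0)\leq g_t(0,r_{t'}) & \mbox{when } r_t=0,\\[2pt]
Q_t(1)\geq g_t(1,r_{t'}) & \mbox{when } r_t=1.
\end{array}
\]
\end{definition}

Stability requires that a small displacement of one group create no incentive to move further in the same direction.

\begin{definition}[Stability]\label{def:stable}
An equilibrium~$(r_w,r_m)$ is stable if, for each~$t$ and all sufficiently small~$\delta>0$,
\[
V_t(r_t+\delta,r_{t'})\leq 0 \;\mbox{ when } r_t<1,
\qquad
V_t(r_t-\delta,r_{t'})\geq 0 \;\mbox{ when } r_t>0.
\]
\end{definition}

At a corner, only feasible displacements are tested. This is also the property that CDHS verify in their proof (see their fact~4).\footnote{Their definition~4 truncates an infeasible displacement at the boundary. Taken literally, this would force the corner conditions to hold with equality, and the theorem would fail. For instance, let~$\mu_w=\mu_m$, let the~$F_t$ be triangular distributions supported in~$[-1,1]$ with~$0<r_w^e<r_m^e<1$, and let~$h_t(s)=-cs$. Our assumptions~\ref{ass:reg} and~\ref{ass:sign} hold. For large~$c$, we have~$g_w>1\geq Q_w$ on~$[0,r_w^e]\times[r_m^e,1]$, so every amplified equilibrium has~$r_w=0$ and a strict corner inequality.}

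\section{Amplification of occupational segregation}

\subsection{The amplification theorem}

\begin{definition}[Amplified and contrarian equilibria]
An equilibrium~$(r_w,r_m)$ is amplified if~$r_t<r_t^e<r_{t'}^e<r_{t'}$ for one of the groups~$t$. It is contrarian if~$r_m-r_w$ and~$r_m^e-r_w^e$ have strictly opposite signs.
\end{definition}

The following condition is assumption~3 of CDHS. It is needed only for the existence of a stable equilibrium when preferences have arbitrary strength.

\begin{assumption}\label{ass:sign}
For each~$t$ and each~$v\in[0,1]$, the function~$V_t(\cdot,v)$ has finitely many sign changes on~$(0,1)$.
\end{assumption}

We can now state proposition~1 of CDHS.

\begin{proposition}[Amplification effect]\label{prop:main}
Let assumption~\ref{ass:reg} hold, and let~$r_w^e\neq r_m^e$.

\noindent\underline{Existence:} Every equilibrium is amplified or contrarian, and at least one is amplified. Under assumption~\ref{ass:sign}, at least one is both amplified and stable.

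\noindent\underline{Uniqueness:} Let~$h_t=c_t\tilde h_t$, with~$\tilde h_t$ fixed. Take any~$\varepsilon>0$ such that~$r_w^e$ and~$r_m^e$ lie in~$(\varepsilon,1-\varepsilon)$. There is a~$\bar c>0$ such that, whenever~$c_w,c_m\in(0,\bar c)$, the square~$[\varepsilon,1-\varepsilon]^2$ contains exactly one equilibrium, and that equilibrium is amplified and stable.
\end{proposition}

CDHS state uniqueness for some~$\varepsilon$ below an arbitrary prescribed bound. This follows, since every small enough~$\varepsilon$ is allowed here.

\subsection{The role of strict inequalities}

The proof is in the appendix. The reason for using strict inequalities can be seen in one dimension. Consider the net gain~$V(x)=(1/2-x)(x-1/4)^2$ on~$(0,1)$. The infimum of~$\{V\leq0\}$ is~$1/4$. This zero is unstable, since~$V$ is positive just to its right. It lies in a separate component of~$\{V\leq0\}$, and the choice of a component in CDHS serves to discard such points. The set~$\{V<0\}$ does not contain it in the first place. The infimum of that set is the stable zero~$1/2$. In general,~$V$ is nonnegative everywhere to the left of the infimum of~$\{V<0\}$, and negative at points arbitrarily close to it on the right. Fact~\ref{fact:corner} below obtains the corresponding pattern for both groups at once.

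\section{Discussion}

The construction of the amplified equilibrium uses three properties of the model. Net gains are continuous, each group's gain from a sector falls when the other group enters that sector, and both groups strictly gain from further segregation at the earnings-only composition. Differentiability matters only for uniqueness. The second property is essential to the argument, which therefore does not cover a taste for parity. As in CDHS, stability refers to displacements of one group at a time, and the uniqueness statement does not exclude further equilibria on or near the boundary.

\appendix

\section{Proof of proposition~\ref{prop:main}}

\subsection{Preliminaries}

Exchanging the names of the groups if necessary, assume~$r_w^e<r_m^e$. We write~$(x,y)$ for~$(r_w,r_m)$. The function~$Q_t$ is continuous and strictly decreasing on~$(0,1)$, and it vanishes at~$r_t^e$. In~(\ref{eq:g}), raising~$v$ lowers the first share and raises the second, and the two shares are equal when~$v=u$. Hence, on~$(0,1)\times[0,1]$,
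\begin{align}
&V_t \mbox{ is continuous, and decreasing in its second argument,}\label{eq:mono}\\
&g_t(u,v) \mbox{ has the sign of } v-u.\label{eq:sign}
\end{align}

\subsection{Existence}

\subsubsection{Every equilibrium is amplified or contrarian}\label{sec:dich}

Let~$(x,y)$ be an equilibrium that is not contrarian, so that~$x\leq y$. By~(\ref{eq:sign}), we have~$g_w(0,0)\leq0<Q_w(0)$ and~$g_w(1,1)\geq0>Q_w(1)$, which rules out~$(0,0)$ and~$(1,1)$. If~$x=y\in(0,1)$, then~$Q_w(x)=Q_m(x)=0$, which contradicts~$r_w^e\neq r_m^e$. So~$x<y$. Now either~$x=0$ or~$Q_w(x)=g_w(x,y)>0$, and in both cases~$x<r_w^e$. Likewise, either~$y=1$ or~$Q_m(y)=g_m(y,x)<0$, and in both cases~$y>r_m^e$. The equilibrium is amplified.

\subsubsection{An amplified equilibrium}

The set
\[
S:=\left\{(x,y)\in(0,1)^2 \;:\; V_w(x,y)<0<V_m(y,x)\right\}
\]
is open. It contains~$(r_w^e,r_m^e)$, by~(\ref{eq:sign}) and because~$Q_t(r_t^e)=0$. Define
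\[
x^*:=\inf\{x:(x,y)\in S\},\qquad y^*:=\sup\{y:(x,y)\in S\}.
\]
Since~$S$ is open, each of its points satisfies~$x>x^*$ and~$y<y^*$. In particular,
\begin{equation}\label{eq:amp}
0\leq x^*<r_w^e<r_m^e<y^*\leq1.
\end{equation}

\begin{fact}\label{fact:corner}
The following hold.
\begin{enumerate}
\item[(a)] There are points~$x>x^*$ arbitrarily close to~$x^*$ with~$V_w(x,y^*)<0$, and points~$y<y^*$ arbitrarily close to~$y^*$ with~$V_m(y,x^*)>0$.
\item[(b)] $V_w(x,y^*)\geq0$ for all~$x\in(0,x^*)$, and~$V_m(y,x^*)\leq0$ for all~$y\in(y^*,1)$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of fact~\ref{fact:corner}]
By~(\ref{eq:mono}), every~$(x,y)\in S$ satisfies~$V_w(x,y^*)\leq V_w(x,y)<0$ and~$V_m(y,x^*)\geq V_m(y,x)>0$. This gives~(a).

For~(b), suppose~$V_w(x,y^*)<0$ for some~$x\in(0,x^*)$. By continuity, we can pick~$(x',y')\in S$ with~$y'$ so close to~$y^*$ that~$V_w(x,y')<0$. Since~$x<x'$, we also have~$V_m(y',x)\geq V_m(y',x')>0$. So~$(x,y')\in S$, which contradicts~$x<x^*$. Symmetrically, suppose~$V_m(y,x^*)>0$ for some~$y\in(y^*,1)$, and pick~$(x',y')\in S$ with~$V_m(y,x')>0$. Then~$V_w(x',y)\leq V_w(x',y')<0$. So~$(x',y)\in S$, which contradicts~$y>y^*$.
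\end{proof}

If~$x^*>0$, then~(a), (b) and continuity give~$V_w(x^*,y^*)=0$. If~$x^*=0$, then~(a) gives~$Q_w(x)<g_w(x,y^*)$ along a sequence~$x\downarrow0$, so~$Q_w(0)\leq g_w(0,y^*)$. In the same way,~$V_m(y^*,x^*)=0$ if~$y^*<1$, and~$Q_m(1)\geq g_m(1,x^*)$ if~$y^*=1$. Thus~$(x^*,y^*)$ is an equilibrium, and it is amplified by~(\ref{eq:amp}).

\subsubsection{Stability}

Two of the four inequalities in definition~\ref{def:stable} are given by~(b). Under assumption~\ref{ass:sign}, the function~$V_w(\cdot,y^*)$ does not take both signs on~$(x^*,x^*+\delta)$ when~$\delta$ is small enough. By~(a) it takes negative values there, so it is nonpositive throughout that interval. In the same way,~$V_m(\cdot,x^*)$ is nonnegative on some interval~$(y^*-\delta,y^*)$. These are the other two inequalities, so~$(x^*,y^*)$ is stable.

\subsection{Uniqueness}

Write~$g_t=c_t\tilde g_t$. On~$B:=[\varepsilon,1-\varepsilon]^2$, define the map~$T=(T_w,T_m)$ by
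\[
T_t(r_w,r_m):=1-F_t\big(c_t\tilde g_t(r_t,r_{t'})\big).
\]
The function~$F_t$ is nondecreasing and takes the value~$1-r_t$ only at~$Q_t(r_t)$. Hence
\begin{equation}\label{eq:T}
V_t(r_t,r_{t'}) \mbox{ has the sign of } T_t(r_w,r_m)-r_t.
\end{equation}
In particular, the equilibria in~$B$ are exactly the fixed points of~$T$.

The function~$\tilde g_t$ and its gradient are bounded on~$B$, and~$F_t'$ is bounded near~$0$. So, as~$c_t\to0$, we have~$T_t\to r_t^e$ and~$\nabla T_t\to0$, uniformly on~$B$. There is therefore a~$\bar c>0$ such that, for~$c_w,c_m\in(0,\bar c)$, the map~$T$ has Lipschitz constant at most~$1/2$ in the maximum norm, and takes its values in the neighborhood
\[
\{(x,y):\varepsilon<x<y<1-\varepsilon\}\subset B
\]
of~$(r_w^e,r_m^e)$. A contraction of a nonempty closed subset of~$\mathbb R^2$ into itself has exactly one fixed point, so~$B$ contains exactly one equilibrium~$(\hat x,\hat y)$. It lies in the neighborhood above, so it is not contrarian, and it is amplified by section~\ref{sec:dich}. Finally, for small~$\delta>0$, the Lipschitz bound gives
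\[
\hat x-\delta<T_w(\hat x\pm\delta,\hat y)<\hat x+\delta,
\qquad
\hat y-\delta<T_m(\hat x,\hat y\pm\delta)<\hat y+\delta.
\]
By~(\ref{eq:T}), the four inequalities of definition~\ref{def:stable} hold, and the equilibrium is stable. \qed

\end{document}
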